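\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\tO}{\tilde O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{All-order structure and divergence of the post-Newtonian self-force
contributions to the two-body gravitational interaction potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The part of the effective one-body radial potential that is linear in the mass
ratio is known through the 21.5 post-Newtonian (PN) order. We derive a closed
formula, valid to {\it all} orders, that expresses it through gamma functions,
series with rational coefficients, and one series with coefficients in
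$\mathbb Q[\pi^2]$. The formula fixes the transcendental numbers that can occur
at any order and gives infinite families of coefficients explicitly. We then
prove that the PN series {\it diverges}. The coefficient of $u^N\ln u$, where
$u=GM/(c^2r)$, grows along a subsequence as $[(1+o(1))\,15N/(2e\ln N)]^{N/3}$,
and this rate is sharp. The full series converges for at most one positive value
of $u$.
\end{abstract}

\maketitle

\section{Introduction}

In the effective one-body (EOB) formalism \cite{BuD}, circular motion of two
nonspinning bodies is governed by the potential
$A(u;\nu)=1-2u+\nu\,a_{\rm 1SF}(u)+O(\nu^2)$. Here $\nu$ is the symmetric mass
ratio, $M$ the total mass, and $u=GM/(c^2r)$. The self-force term follows from
Detweiler's invariant $h^R_{kk}$ \cite{Det}, the regularized metric perturbation
contracted twice with the helical Killing vector, with the mass ratio scaled
out. The relation is \cite{LBW,BBL}
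\beq\label{ah}
a_{\rm 1SF}(u)=-\frac12h^R_{kk}(u)-\frac{u(1-4u)}{\sqrt{1-3u}}\,.
\eeq
We write the PN expansion as
\beq\label{PN}
a_{\rm 1SF}(u)=\sum_N a_N(\ln u)\,u^N .
\eeq
The index $N$ is an integer or a half-integer, and $a_N(L)$ is a polynomial in
$L$ that belongs to the $(N-1)$PN order.

Bini and Damour computed this series through 8.5PN \cite{BD85}, and later through
9.5PN \cite{BD95}. In Ref.~\cite{BD85} they drew attention to two features: new
transcendental numbers keep appearing, and the partial sums behave erratically.
Kavanagh, Ottewill and Wardell \cite{KOW} and Johnson-McDaniel, Shah and Whiting
\cite{JSW} extended the expansion as far as 21.5PN. The latter authors also
inferred from their data a pattern in the individual modes. Assuming that it
persists, they predicted some leading-logarithm terms to all orders. Blanchet,
Foffa, Larrouturou and Sturani \cite{BFLS} derived the leading logarithms of the
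binding energy to all orders from the renormalization group.

For the radiation, all-order gamma-function factors were introduced by
Johnson-McDaniel \cite{JM} and developed in Refs.~\cite{ILPZ,CNFM}. A recent
computation of the waveform to 500PN \cite{Prim} finds a finite domain of
convergence, limited by points at which the waveform itself is regular. For the
conservative series (\ref{PN}), which involves every multipole at each order, we
know of no complete all-order formula and no proof of convergence or divergence.

This paper supplies both. The results are stated in Sec.~II. The closed formula
is derived in Sec.~III and compared with known coefficients in Sec.~IV.
Divergence is proved in Sec.~V, using estimates established in the Appendix.

Several tools are borrowed. We use the series of Mano, Suzuki and Takasugi (MST)
\cite{MST} and the interpretation of their renormalized angular momentum as a
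monodromy exponent \cite{CLMR,Nas}. Our splitting of the Green function is of the
type introduced by Hikida {\it et al.} \cite{Hik}. The solutions for generic $l$
are those of Refs.~\cite{BD6,KOW}, and the gamma functions below have
counterparts in the flux factors of Ref.~\cite{JM}.

\section{All-order results for the EOB radial potential}

For $l\ge2$ and $1\le m\le l$, put $v=\sqrt u$ and $\epsilon=2mv^3$. Write the
renormalized angular momentum as $l+\delta$. Its first correction is
\cite{MST,BD6}
\beq\label{bl}
\delta=b_l\,\epsilon^2+O(\epsilon^4),\qquad
b_l=-\frac{15l^2(l+1)^2+13l(l+1)+24}{2l(l+1)(2l-1)(2l+1)(2l+3)}\neq0 .
\eeq

{\bf Result 1 (closed form).} {\it To all PN orders,
\beq\label{main}
a_{\rm 1SF}(u)=a_{\rm loc}(u)-\sum_{l\ge2}\sum_{m=1}^{l}
\re\frac{T+H+2TH/D}{1-TH/D^2}\,,
\eeq
where
\begin{align}
T&=\frac{2R_{lm}}{\epsilon}\,(4m^2u)^{\delta}\,
\frac{\Gamma(1+\delta+i\epsilon)\Gamma(1+\delta-i\epsilon)}{\Gamma(1+2\delta)^2}\,
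\frac{e^{-\pi\epsilon}-e^{\pi\epsilon-2\pi i\delta}}{\sin2\pi\delta}\,,\label{T}\\
H&=\frac{2K_{lm}}{\pi\epsilon^2}\,(2u)^{2\delta}
\left[\frac{\Gamma(1+\delta+i\epsilon)\Gamma(1+\delta-i\epsilon)}
{\Gamma(1+2\delta)}\right]^2
\frac{\sin^2\pi(\delta+i\epsilon)}{\sin2\pi\delta}\,.\label{H}
\end{align}
The quantities $\delta$, $D=D_{lm}$, $R_{lm}=O(u^{l+3})$ and
$K_{lm}=O(u^{2l+5})$ are power series in $u$ with rational coefficients and
nonzero radii of convergence. The series $a_{\rm loc}$ has coefficients in
$\mathbb Q[\pi^2]$. Only finitely many $(l,m)$ contribute to the double sum at
each order.}

The term $T$ describes tails in the wave zone, $H$ describes the response of the
horizon, and the denominator sums repeated reflections between the two.

Inserting $\ln\Gamma(1+z)=-\gamma z+\sum_{k\ge2}\zeta(k)(-z)^k/k$ gives three
consequences that hold at every order.

(i) Each $a_N(L)$ is a polynomial with rational coefficients in $L$, $\pi$,
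Euler's constant $\gamma$, logarithms of primes, and
$\zeta(3),\zeta(5),\dots$\,. No further constants, such as the double zeta value
$\zeta(5,3)$ familiar from Feynman integrals, are ever needed.

(ii) Logarithms and $\gamma$ enter only through $\ln u+2\gamma+2\ln2m$ and
$\ln2u$.

(iii) Integer orders are even in $\pi$ and half-integer orders are odd in $\pi$.
Indeed, $T$ and $H$ are invariant under the formal substitution
$(v,\pi,i)\to(-v,-\pi,-i)$.

{\bf Result 2 (large orders).} {\it For every real $L$,
\beq\label{growth}
\limsup_{N\to\infty}\left(\frac{\ln N}{N}\right)^{1/3}
\left|\frac{da_N}{dL}(L)\right|^{1/N}=\left(\frac{15}{2e}\right)^{1/3}.
\eeq
The same holds with $da_N/dL$ replaced by $a_N(L_1)-a_N(L_2)$, for any real
$L_1\ne L_2$.}

Taking $L=0$ shows that the series multiplying $\ln u$ has zero radius of
convergence. Suppose next that the terms of Eq.~(\ref{PN}) were bounded at two
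values $u_1\neq u_2$. Then $a_N(\ln u_1)-a_N(\ln u_2)$ would grow at most
exponentially, contradicting Result 2. Therefore {\it the PN series diverges for
every $u>0$, with at most one exception}. The same is true of $h^R_{kk}$ and of
the redshift $u^t_{\rm 1SF}=h^R_{kk}/[2(1-3u)^{3/2}]$, which are related to
$a_{\rm 1SF}$ by convergent series free of logarithms.

\section{Derivation of the closed form}

\subsection{The modes of $h_{kk}$}

We set $G=c=1$ and take the orbital radius as the unit of length. Then $M=v^2$,
the orbital frequency is $\Omega=v$, the mode frequency is $\omega=mv$, and
$\epsilon=2M\omega$. With $f=1-2M/r$, the Regge--Wheeler equation reads
\beq\label{RW}
f(fX')'+\left[\omega^2-f\left(\frac{l(l+1)}{r^2}-\frac{6M}{r^3}\right)\right]X=0 .
\eeq
The Wronskian $W[X,Y]=f(X'Y-XY')$ is constant. Let $I$ be the solution that
behaves as $(r-2M)^{-i\epsilon}$ at the horizon. Let $U$ be the solution that
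behaves as $U_\infty e^{i\omega r}r^{i\epsilon}$ at infinity.

Insert the metric components of Ref.~\cite{KOW}, Eqs.~(3.1), (3.2), (3.7), (3.8)
and (3.11)--(3.13), into
$h_{kk}=h_{tt}+2\Omega h_{t\phi}+\Omega^2h_{\phi\phi}$. For $l\ge2$ this gives
\beq\label{mode}
h^{lm}=p\,\frac{S[I]\,S[U]}{W[I,U]}\,,
\eeq
where $S$ is evaluated at $r=1$. Put $\lambda=(l-1)(l+2)/2$ and evaluate the
harmonics on the equator. For even $l+m$,
\begin{gather*}
p=\frac{8\pi u\,|Y_{lm}|^2}
{\sqrt{1-3u}\;\lambda(\lambda+1)[\lambda^2(\lambda+1)^2+9m^2u^3]}\,,
\qquad S[X]=PX+QfX',\\
P=\lambda(\lambda+1)^2-\lambda(\lambda+1)(\lambda+4+m^2)u
+3(2\lambda^2+3\lambda+1-m^2)u^2+6(m^2-\lambda-1)u^3,\\
Q=(\lambda+1)[\lambda(1-2u)+3u^2]-3m^2u^2 .
\end{gather*}
For odd $l+m$,
\[
p=\frac{8\pi u^2|\partial_\theta Y_{lm}|^2}{\sqrt{1-3u}\;\lambda(\lambda+1)}\,,
\qquad S[X]=f(X+X') .
\]
The modes $m$ and $-m$ are complex conjugates.

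The regularized field is $h^R_{kk}=\sum_{l\ge0}\left(\sum_mh^{lm}-B\right)$. The
$l$-independent parameter $B$ and the contributions of $l=0,1$ have rational
Taylor coefficients in $u$. As in Refs.~\cite{BD6,BD85,KOW}, the PN series is
obtained by expanding each mode and performing the convergent sum over $l$ order
by order.

\subsection{The monodromy eigenbasis}

Let $\cM$ continue a solution once counterclockwise around $|r|=1$. As a matrix
acting on Cauchy data at $r=1$, it has unit determinant, is analytic in $u$, and
equals the identity at $u=0$. Define $\cN=(2\pi i)^{-1}\ln\cM$.

Solve Eq.~(\ref{RW}) in powers of $u$ with rational Cauchy data. Each order is a
polynomial over $\mathbb Q$ in $r$, $1/r$ and $\ln r$. On such expressions $\cN$
differentiates with respect to the explicit $\ln r$. Hence $\cN$ has rational
Taylor coefficients.

Each power of $u$ shifts the exponent of $r$ by $-1$ or by $+2$. At least $l+2$
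such steps are needed to connect $r^{-l}$ and $r^{l+1}$. Modulo $u^{l+2}$ there
are therefore solutions
\beq\label{generic}
r^{l+1+\delta}[1+O(u)],\qquad r^{-l-\delta}[1+O(u)],
\eeq
whose brackets are Laurent polynomials in $r$ with constant term $1$. Their
construction involves division only by $2l+1$ and by $k(k\pm(2l+1))$, with $k$ a
nonzero integer. Their coefficients are thus polynomial in $m^2$ and rational in
$l$, with poles only at integers and half-integers. The substitution $l\to-l-1$
exchanges the two solutions.

In this basis $\cN={\rm diag}(\delta,-\delta)+O(u^{l+2})$. Let $m\ne0$. By
Eq.~(\ref{bl}) and $l+2>3$, the matrix $\cN/u^3$ is analytic and has distinct
rational eigenvalues at $u=0$. It follows that $\delta$, and eigenvectors $X_\pm$
with $\cN X_\pm=\pm\delta X_\pm$, are convergent series in $u$ with rational
coefficients. The $X_\pm$ agree with (\ref{generic}) up to $O(u^{l-1})$.

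Write $U\propto X_-+tX_+$ and $I\propto X_++\kappa X_-$. With $S_\pm=S[X_\pm]$ and
$W_0=W[X_+,X_-]$, define
\beq\label{DTH}
D=\frac{pS_+S_-}{W_0},\qquad T=\frac{p\,t\,S_+^2}{W_0},\qquad
H=\frac{p\,\kappa\,S_-^2}{W_0}.
\eeq
The series $p$, $S_\pm$ and $W_0$ have rational coefficients, and the last three
do not vanish at $u=0$. Since $t\kappa=TH/D^2$, Eq.~(\ref{mode}) becomes
\beq\label{split}
h^{lm}=D+\frac{T+H+2TH/D}{1-TH/D^2}\,.
\eeq

Under $v\to e^{2\pi i}v$, the ray on which $U$ decays turns by $-2\pi$, and the
horizon $r=2v^2$ turns by $4\pi$. Thus $U\to\cM U$ and $I\to\cM^{-2}I$, so that
$tu^{-\delta}$ and $\kappa u^{-2\delta}$ are single valued. They tend to zero
with $v$, because $U$ and $I$ reduce to $r^{-l}$ and $r^{l+1}$. Both are
therefore analytic at $v=0$.

\subsection{The coefficients $t$ and $\kappa$}

With $j=n+l+\delta$, the MST solutions are \cite{MST,KOW}
\begin{align*}
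I&\propto\frac{e^{-i\omega r}}{r}\Big(\frac r{2M}-1\Big)^{-i\epsilon}
\sum_{n\in\mathbb Z}\alpha_n\Gamma(j-1-i\epsilon)\Gamma(-j-2-i\epsilon)\,
{}_2F_1\Big(j-1-i\epsilon,-j-2-i\epsilon;1-2i\epsilon;1-\frac r{2M}\Big),\\
U&\propto e^{i\omega r}f^{-i\epsilon}\sum_{n\in\mathbb Z}\alpha_n(-2i\omega r)^{j+1}
\frac{\Gamma(j-1-i\epsilon)\Gamma(j+1-i\epsilon)}
{\Gamma(j+3+i\epsilon)\Gamma(j+1+i\epsilon)}\,
\Psi(j+1-i\epsilon,2j+2;-2i\omega r).
\end{align*}
Here $\Psi$ is Tricomi's function, and the $\alpha_n$ are series in $i\epsilon$
with rational coefficients. The standard connection formulas split each term into
a part with monodromy $e^{2\pi i\delta}$ and a part with monodromy
$e^{-2\pi i\delta}$. In each part only finitely many $n$ contribute at a given
order in $v$. See Eqs.~(2.1)--(2.10) and Tables III and V of Ref.~\cite{KOW}.

Let $\doteq$ denote equality up to a factor that is a Laurent series in $iv$ with
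rational coefficients. Integer shifts of the arguments of the gamma functions
produce such factors. So do the remaining hypergeometric series, whose arguments
at $r=1$ are $2u$ and $-2imv$. The ratios of the two parts therefore give
\beq
t\doteq(-2i\omega)^{2\delta}
\frac{\Gamma(1-2\delta)\Gamma(1+\delta-i\epsilon)}
{\Gamma(1+2\delta)\Gamma(1-\delta-i\epsilon)}\,,\qquad
\kappa\doteq(2M)^{2\delta}
\frac{\Gamma(1-2\delta)\Gamma(1+\delta-i\epsilon)^2}
{\Gamma(1+2\delta)\Gamma(1-\delta-i\epsilon)^2}\,.
\eeq
Apply the reflection formula to $\Gamma(1-2\delta)$ and
$\Gamma(1-\delta-i\epsilon)$, and use
$2ie^{-i\pi\delta}\sin\pi(\delta+i\epsilon)
=e^{-\pi\epsilon}-e^{\pi\epsilon-2\pi i\delta}$.
This yields Eqs.~(\ref{T}) and (\ref{H}), with $R_{lm}$ and $K_{lm}$ Laurent
series in $iv$ over $\mathbb Q$. To conclude that they are series in $u$, it
suffices to show that they are real for small $v>0$, where $X_\pm$ are real.

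On the ray $\arg r=-\pi/2$, the solutions $\cM U$ and $e^{-2\pi\epsilon}U$ have
the same dominant asymptotic form. Their difference is thus a multiple of the
recessive solution, which is the conjugate solution $\bar U$:
\beq\label{stokes}
(\cM-e^{-2\pi\epsilon})U=\sigma\,\bar U .
\eeq
In the basis $X_\pm$, this says that $t/(e^{-2\pi\epsilon}-e^{-2\pi i\delta})$ is
real. Hence $R_{lm}$ is real.

The monodromy $\cM_H$ around the horizon has eigenvectors $I$ and $\bar I$, with
eigenvalues $e^{\pm2\pi\epsilon}$. The exponents at $r=0$ are $3$ and $-1$, so
${\rm tr}(\cM\cM_H^{-1})=2$. In the basis $X_\pm$ this condition reads
\[
\cos2\pi\delta\,\cosh2\pi\epsilon+\sin2\pi\delta\,\sinh2\pi\epsilon\;
\frac{\re\kappa}{\im\kappa}=1 .
\]
It says that $\kappa/\sin^2\pi(\delta+i\epsilon)$ is real. Hence $K_{lm}$ is
real.

The leading orders follow by evaluating $W[U,\bar U]$ at infinity and
$W[I,\bar I]$ at the horizon. For $U=X_-+tX_+$ and $I=X_++\kappa X_-$ one finds
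$W_0\im t=\omega|U_\infty|^2$ and $W_0\im\kappa=\omega|I(2M)|^2$. As $v\to0$, the
flat-space solution gives $|U_\infty|\simeq\omega^l/(2l-1)!!$, and the static
solution gives $|I(2M)|=O(M^{l+1})$. Since $\im T\simeq2R_{lm}/\epsilon$ and
$\im H\simeq2K_{lm}/\epsilon$,
\beq\label{lead}
R_{lm}\simeq\frac{M\omega^{2l+2}\,pS_+^2}{[(2l+1)!!]^2}=O(u^{l+3}),\qquad
K_{lm}\simeq\frac{M\omega^2|I(2M)|^2\,pS_-^2}{(2l+1)^2}=O(u^{2l+5}).
\eeq
In particular $t=O(u^{l-1})$, $\kappa=O(u^{2l+1})$ and $h^{lm}-D=O(u^l)$.

\subsection{The sum over $l$}

For $m=0$ the static solutions have rational coefficients and agree with
(\ref{generic}) modulo $u^{l+2}$. We set $D_{l0}=h^{l0}$ and $D_{l,-m}=D_{lm}$.
Define $a_{\rm loc}$ by Eq.~(\ref{ah}), with every $h^{lm}$ of $l\ge2$ replaced
by $D_{lm}$. Equation (\ref{main}) then follows from Eq.~(\ref{split}).

Fix an order $u^N$, and let $\rho(l)$ be its coefficient in $\sum_mD_{lm}-B$. For
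$l$ at least some $l_1$, it can be computed from the solutions (\ref{generic}).
By the addition theorem, the sums $\pi\sum_mm^{2k}|Y_{lm}|^2$ and
$\pi\sum_mm^{2k}|\partial_\theta Y_{lm}|^2$ equal $2l+1$ times polynomials in
$l(l+1)$ over $\mathbb Q$. Hence $\rho$ is a rational function over $\mathbb Q$,
with poles only at integers and half-integers.

Under $l\to-l-1$, both $2l+1$ and $W_0$ change sign, while $\lambda$ and
$S_+S_-$ are invariant. So $\rho(-l-1)=\rho(l)$. Convergence of the mode sum
gives $\rho=O(l^{-2})$. Taking $l_1$ beyond all poles, we obtain
\[
2\sum_{l\ge l_1}\rho(l)=-\sum_{-l_1-1<z<l_1}{\rm Res}\,[\pi\cot(\pi z)\rho(z)] .
\]
The Laurent coefficients of $\pi\cot\pi z$ at integers and half-integers lie in
$\mathbb Q[\pi^2]$, and the terms with $l<l_1$ are rational. This completes the
proof of Result 1.

\section{Explicit coefficients and comparison with known redshift results}

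Let $\cG$ be the ratio of gamma functions in Eq.~(\ref{T}). Then
\beq\label{ReT}
-\re T=\frac{2R_{lm}}{\epsilon}(4m^2u)^\delta\,\cG
\left[\sinh\pi\epsilon\,\cot\pi\delta-\cosh\pi\epsilon\,\tan\pi\delta\right].
\eeq
The first term in the bracket gives integer PN orders and the second gives
half-integer orders. Equations (\ref{DTH}) and (\ref{lead}) give
\beq
D_{22}\simeq\frac34u,\qquad K_{22}\simeq\frac{32}5u^9,\qquad
R_{ll}\simeq\frac{2(l+1)(l+2)\,l^{2l+1}}{(l-1)(2l+1)!}\,u^{l+3}.
\eeq

Put $\cL=\ln u+2\gamma+4\ln2$, $x=16u^3$ and $b=b_2=-107/210$. Assign weight $1$
to $\pi^2$ and to the logarithmic combinations in (ii), and weight $k+1$ to
$\zeta(2k+1)$. In Eqs.~(\ref{T}) and (\ref{H}), each unit of weight costs at
least a factor $u^3$. A given weight therefore first appears through the leading
order of $T$ for $l=m=2$. With
\[
E=bx\Big[\cL-2\sum_{k\ge1}\zeta(2k+1)(-x)^k\Big],
\]
Eq.~(\ref{ReT}) gives the two generating functions
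\beq\label{top}
\frac{4u^2}{5b}\left(e^{E}-1\right),\qquad
\frac{13696}{525}\,\pi u^{13/2}\;\pi\sqrt x\coth(\pi\sqrt x)\;e^{E}.
\eeq
For every $n$, the first contains all terms of weight $n$ in $a_{3n+2}$, apart
from pure powers of $\pi$. The second contains all terms of weight $n$ in
$a_{3n+13/2}/\pi$. The pure powers of $\ln u$ in the first are the leading
logarithms studied in Ref.~\cite{BFLS}.

For example, $\zeta(2k+1)$ first appears at the $(3k+4)$PN order, with
coefficient $-\frac{128}5(-16)^k$. At 22PN, the terms of weight seven built from
odd zeta values alone are
\beq
a_{23}\supset-\frac{2^{31}}5\left\{\zeta(13)
-\frac{107}{105}\big[\zeta(3)\zeta(9)+\zeta(5)\zeta(7)\big]
+\frac{11449}{22050}\,\zeta(3)^2\zeta(5)\right\}.
\eeq

The interference term $-2TH/D$ generates a family that mixes the two kinds of
logarithm. Its leading members, to all orders, are given by
\beq\label{mixed}
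-\frac{2^{14}}{75}\,\frac{u^{13}}{(bx)^2}
\left(e^{bx\cL}-1\right)\left[(2u)^{2bx}-1\right].
\eeq

These formulas can be checked by hand against published coefficients.

(a) Equation (\ref{top}) gives
\begin{gather*}
a_5\supset\tfrac{64}5\cL,\qquad a_{6.5}=\tfrac{13696}{525}\pi,\qquad
a_8\supset-\tfrac{27392}{525}\cL^2+\tfrac{2048}5\zeta(3),\\
a_{9.5}\supset\tfrac{219136}{1575}\pi^3-\tfrac{11723776}{55125}\pi\cL .
\end{gather*}
The term $4R_{ll}\ln l$ gives $\frac{243}7\ln3$ in $a_6$ and
$\frac{1953125}{19008}\ln5$ in $a_8$. All of these agree with Ref.~\cite{BD85}.

(b) The empirical factor in Eq.~(18) of Ref.~\cite{JSW} has eleven terms in
braces. Each is a term in the expansion of
$u^2e^{-2\gamma\delta}\cG\,
[\sinh\pi\epsilon\cot\pi\delta-\cosh\pi\epsilon\tan\pi\delta]/(2\epsilon)$
in $\delta$ and $\epsilon$. Equation (\ref{ReT}) thus derives that pattern and
completes it.

(c) Reference \cite{JSW} also lists what is left of the redshift mode
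$\re h^{22}/(1-3u)$ once its pattern is subtracted. The remainder includes
\[
-\frac{64}5u^9\ln2u+\frac{2^9\,107}{525}u^{12}\ln^22u
-\frac{2^{13}}{75}\pi u^{23/2}+\frac{2^{15}}{75}u^{13}\cL\ln2u .
\]
The first two terms follow from $\re H$, the third from $-2\im T\im H/D$, and the
fourth from $2\re T\re H/D$. The last two test the interference term at 10.5PN
and 12PN.

\section{Divergence of the PN expansion}

For large $l$, the exponent $\delta$ of the mode $m=l$ reaches $-1/2$ already at
$u^3\simeq2/(15l)$, where Eq.~(\ref{T}) has a small denominator. The physical
mode is regular there, but its expansion at fixed $\ln u$ is not. These points
accumulate at $u=0$. We must show that their effects do not cancel in the sum
over modes. The reason will be that each one is weighted by a positive energy
flux.

\subsection{The logarithm as an independent variable}

Let $h(v;L)$ be the mode $h^{lm}$ with $u^\delta$ replaced by $e^{\delta L}$. By
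Sec.~III\,B it is analytic at $v=0$. With $c_n=da_{n/2}/dL$, we have
\beq\label{cn}
c_n=-\sum_{l\ge2}\sum_{m=1}^l\re\,[v^n]\,\partial_Lh ,
\eeq
where $[v^n]$ extracts a Taylor coefficient. The replacement amounts to using, in
Eq.~(\ref{mode}), the solutions
\[
I_s=e^{-2s\cN}I,\qquad U_s=e^{s\cN}U,\qquad s=\tfrac12L-\ln v,
\qquad\text{where}\quad
\cN=\frac{\delta\,(\cM-\cM^{-1})}{2i\sin2\pi\delta}\,.
\]
To differentiate, decompose $\cN I_s$ and $\cN U_s$ in the basis $(I_s,U_s)$. The
diagonal parts cancel in the ratio (\ref{mode}). Since $\cM$ and $e^{s\cN}$
preserve Wronskians, we obtain the exact identity
\beq\label{flow}
\partial_Lh=\frac{p\,\delta}{2i\sin2\pi\delta}\;
\frac{W[\cM U,U]\,S[I_s]^2+2W[\cM I,I]\,S[U_s]^2}{W[I_s,U_s]^2}\,.
\eeq

From now on $L$ lies in a fixed compact real interval, and $l\ge l_0$ with $l_0$
large. The symbol $\tO(Y)$ means a quantity bounded by $C^l|Y|$, with $C$
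independent of $l$, $m$, $v$ and $L$.

The Appendix proves the following for $1\le m\le l$, $0<|v|\le l^{-1/6}$ and
$|\arg v|\le\pi$. The solutions can be normalized by $I(1)=U(1)=1$. They are then
analytic in $v$, and
\begin{gather}
I'(1)=l[1+o(1)],\qquad U'(1)=-l[1+o(1)],\label{e1}\\
W[\cM U,U]=\tO(v^{2l}),\qquad W[\cM I,I]=\tO(v^{4l}),\label{e2}\\
(\cM I)(1)=e^{2\pi i\mu},\qquad \mu=-\frac{15m^2v^6}{4l}+O(1/l),\label{e3}
\end{gather}
uniformly as $l\to\infty$. For real $v>0$, in addition,
\beq\label{e4}
\im I'(1)=\tO(v^{4l}),\qquad 0<\im U'(1)=\tO(v^{2l}),\qquad
\im U'(1)\ge C^{-l}v^{2l+1}\ \text{ if } m=l .
\eeq

In the basis $(I,U)$, Eqs.~(\ref{e1})--(\ref{e3}) and $\det\cM=1$ give
\beq\label{Mmat}
\cM=\begin{pmatrix}e^{2\pi i\mu}+\tO(v^{4l})&\tO(v^{2l})\\
\tO(v^{4l})&e^{-2\pi i\mu}+\tO(v^{4l})\end{pmatrix}.
\eeq
For real $v>0$, the complex conjugate of $(\cM I)(1)$ is $(\cM^{-1}\bar I)(1)$.
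Equations (\ref{e4}) and (\ref{Mmat}) then imply $\im\mu=\tO(v^{4l})$.

\subsection{Analytic continuation of one mode}

Introduce
\[
y=1/v,\qquad y_l=(15l/2)^{1/6},\qquad y_{lm}=(m/l)^{1/3}y_l,\qquad
e_l=l^{-l/3}.
\]
Then $\mu=-\frac12(y_{lm}/y)^6+O(1/l)$. When $|y|$ is comparable to $y_l$, the
quantities $|v|^{2l}$ and $e_l$ agree up to a factor $C^{\pm l}$. The points
where $\mu\simeq\pm1/2$ lie near $y_{lm}e^{ik\pi/6}$, $k=0,\dots,11$. Only the
point $k=0$ can have real part larger than $0.87y_l$.

We use two regions, both containing $y=\infty$.

\begin{itemize}
\item For fixed $\eta>0$, the region $\cD_\eta$ is $|y|\ge(1+\eta)y_l$. When it
is used, $l_0$ and $C$ may depend on $\eta$.
\item To define $\cD$, choose $\beta\in\{0.92,\,0.96\}$ with
$|y_{lm}/y_l-\beta|\ge0.02$. Remove from the plane the truncated disk
$\{|y|<2y_l,\ \re y<\beta y_l\}$. If $y_{lm}>\beta y_l$, also remove the small
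disk $|y-y_*|<e_l^{1/2}$, where $y_*$ is the real point near $y_{lm}$ at which
$\re\mu=-1/2$.
\end{itemize}

Equation (\ref{e3}), Cauchy's estimate and the bound on $\im\mu$ give
\beq\label{ystar}
y_*=y_{lm}[1+O(1/l)],\qquad \mu(y_*)=-\tfrac12+\tO(e_l^2),\qquad
\mu_*'\equiv\frac{d\mu}{dy}(y_*)=\frac3{y_*}[1+O(1/l)] .
\eeq

In both regions $|v|<l^{-1/6}$ and $|\mu|<0.9$. Moreover
$|\mu\pm\frac12|\ge c\,e_l^{1/2}/y_l$ for a constant $c>0$. By Eq.~(\ref{Mmat}),
\[
\cos2\pi\delta=\tfrac12{\rm tr}\,\cM=\cos2\pi\mu+\tO(v^{4l}).
\]
Where $|\mu|\le1/4$, this determines $\delta^2$ analytically. Where
$|\mu|\ge1/8$, it has a simple root $\delta=\mu+\tO(e_l^{3/2})$. The two
determinations agree on the overlap. Hence $\delta/\sin2\pi\delta$, which is even
in $\delta$, continues analytically from $v=0$ through both regions, and so does
$\cN$.

The factor $\delta/\sin2\pi\delta$ is $\tO(e_l^{-1/2})$ everywhere in these
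regions. It is bounded in $\cD_\eta$ and on the boundary of the truncated disk.
Consequently $\cN={\rm diag}(\mu,-\mu)+\tO(v^l)$. Since
$|s|\le\ln|v|^{-1}+O(1)$, exponentiating costs only a fixed power $|v|^{-k_0}$:
\beq\label{IsUs}
I_s=e^{-2s\mu}\big[I+\tO(v^{l-k_0})\big],\qquad
U_s=e^{-s\mu}\big[U+\tO(v^{l-k_0})\big].
\eeq
Here the errors refer to Cauchy data at $r=1$. By Eq.~(\ref{e1}), $W[I_s,U_s]$
does not vanish. Thus $\partial_Lh$ is analytic in both regions. It is single
valued across the negative axis, because it is so near $v=0$.

Equations (\ref{flow}) and (\ref{e2}) now give
\beq\label{bound}
\partial_Lh=\tO(e_l)
\eeq
on the circle $|y|=(1+\eta)y_l$ and on the boundary of the truncated disk.

\subsection{Positivity of the residue}

On the small circle around $y_*$, Eq.~(\ref{ystar}) gives
\[
\frac{\delta}{\sin2\pi\delta}=\frac1{4\pi\mu_*'(y-y_*)}+\tO(1).
\]
By Eqs.~(\ref{e2}) and (\ref{IsUs}), the last fraction in Eq.~(\ref{flow}) equals
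\[
e^{-s}\,W[\cM U,U]\,\frac{S[I]^2}{W[I,U]^2}+\tO(e_l^{3/2}).
\]
The first term is analytic and $\tO(e_l)$ in a disk about $y_*$ of radius
proportional to $y_l$. It can therefore be evaluated at $y_*$ with the same
error, and so can its product with $p$.

At $y_*$ the variable $v$ is real, so Eq.~(\ref{stokes}) applies. Evaluating that
equation at $r=1$ gives $\sigma=-1-e^{-2\pi\epsilon}+\tO(e_l)$. Taking its
Wronskian with $U$ gives $W[\cM U,U]=-2i\sigma(1-2u)\im U'(1)$. By
Eq.~(\ref{e4}), $S[I]/W[I,U]$ is real up to $\tO(e_l)$. On the small circle we
thus find
\beq\label{pole}
\partial_Lh=\frac{Z_{lm}}{\mu_*'(y-y_*)}+\tO(e_l),\qquad
Z_{lm}=\frac{p\,e^{-s}}{4\pi}(1+e^{-2\pi\epsilon})(1-2u)\,
\im U'(1)\left|\frac{S[I]}{W[I,U]}\right|^2_{y=y_*}\ge0 .
\eeq
For $m=l$ the small disk is always present, and $S[I]=\lambda^3[1+o(1)]$. The
factors $p$, $e^{-s}$ and $|W[I,U]|^{-2}$ are bounded below by powers of $1/l$.
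Equation (\ref{e4}) therefore gives
\beq\label{lower}
Z_{ll}\ge C^{-l}e_l .
\eeq

\subsection{Sum over the modes}

Let $g_n=[15n/(4e\ln n)]^{n/6}$. For fixed positive $C$, $\alpha$ and $\chi$,
\beq\label{laplace}
\sum_{l\ge l_0}C^l\,e_l^{\alpha}\,(\chi y_l)^n
=\big[\chi\,\alpha^{-1/6}+o(1)\big]^n g_n\qquad(n\to\infty).
\eeq
To see this, put $l=zn/\ln n$. The logarithm of the summand is concave in $l$ and
equals $\frac n6\{\ln[15\chi^6n/(2\ln n)]+\ln z-2\alpha z+o(1)\}$. Its maximum is
at $z=1/(2\alpha)$.

{\it Upper bound.} Cauchy's estimate on $|y|=(1+\eta)y_l$, with
Eq.~(\ref{bound}), bounds $[v^n]\partial_Lh$ by $C^le_l[(1+\eta)y_l]^n$. The
finitely many modes with $l<l_0$ contribute at most exponentially in $n$. Since
$\eta$ is arbitrary, Eqs.~(\ref{cn}) and (\ref{laplace}) give
$\limsup(|c_n|/g_n)^{1/n}\le1$.

{\it Lower bound.} For $\tau>0$ consider the Borel transform
\beq
F(\tau)=-\sum_n c_n\frac{\tau^n}{n!}
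=\sum_{l,m}\re\oint\frac{dy}{2\pi i\,y}\,e^{\tau y}\,\partial_Lh ,
\eeq
where each integral is over a large circle. The estimates used for the upper
bound justify exchanging the sums. For $l\ge l_0$, deform the contour to the
boundary of $\cD$.

The pole in Eq.~(\ref{pole}) contributes
$Z_{lm}e^{\tau y_*}\re[1/(y_*\mu_*')]$. By Eq.~(\ref{ystar}) this is nonnegative
for every mode. We may therefore keep only $m=l$ and use Eq.~(\ref{lower}).
Bounding the other terms by Eqs.~(\ref{bound}) and (\ref{pole}), we obtain
\beq\label{Fineq}
F(\tau)\ge\sum_{l\ge l_0}\left[C^{-l}e_l\,e^{(1-C/l)\tau y_l}
-C^le_l\,e^{0.96\tau y_l}-C^le_l^{3/2}e^{1.01\tau y_l}\right]-Ce^{C\tau}.
\eeq
The last term accounts for $l<l_0$.

Let $G(\tau)=\sum_{n\ge2}g_n\tau^n/n!$. This entire function has positive
coefficients and grows faster than any exponential. It also satisfies
$G(\chi\tau)=o(G(\chi'\tau))$ whenever $0<\chi<\chi'$.

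Expand Eq.~(\ref{Fineq}) in $\tau$ and apply Eq.~(\ref{laplace}). Since
$1.01\,(2/3)^{1/6}<0.96$, the negative terms are $O(G(0.97\tau))$. For any small
$\eta>0$, the positive sum exceeds $2G((1-\eta)\tau)$ at large $\tau$. Hence
\beq\label{Flow}
F(\tau)\ge G\big((1-\eta)\tau\big)\qquad\text{for all large }\tau .
\eeq
This would be impossible if $|c_n|\le(1-2\eta)^ng_n$ for all large $n$. Therefore
$\limsup(|c_n|/g_n)^{1/n}=1$, which for $n=2N$ is Eq.~(\ref{growth}).

The upper bound and Eq.~(\ref{Flow}) are both uniform in $L$. Integrating them
from $L_1$ to $L_2$ proves the statement about differences. This completes the
proof of Result 2.

\section{Conclusions}

Equations (\ref{main})--(\ref{H}) extend the analytic description of
$a_{\rm 1SF}(u)$ from finite PN order to all orders. Apart from the powers of
$\pi^2$ in $a_{\rm loc}$, every logarithm and transcendental number comes from
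two explicit functions of $\delta$ and $\epsilon$. What remains at a given order
is a finite calculation with rational numbers and rational functions. We have not
carried it out for the complete 22PN coefficient. The explicit terms given here
beyond 21.5PN are those of Sec.~IV.

Equation (\ref{growth}) shows that the PN series converges on no interval of $u$,
however weak the field. This is a different effect from the light-ring
singularity at $u=1/3$ \cite{ABDS}, which by itself would suggest growth like
$3^N$. The rate $[15N/(2e\ln N)]^{1/3}$ reaches $3$ only near $N=35$. We have not
estimated the corrections to this rate, so that figure is only indicative. It
does suggest why the divergence need not be visible in the known coefficients.

We have not determined the growth of the nonlogarithmic coefficients $a_N(0)$,
and we have not excluded convergence at a single value of $u$. Both questions
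would require large-order control of the regularized sum over $l$.

\appendix

\section{Large-$l$ estimates}

We prove Eqs.~(\ref{e1})--(\ref{e4}). In their range of validity,
$|\epsilon|\le2\sqrt l$. Put $\Lambda=l+\frac12$, $\xi=\ln r$ and
$X=(r/f)^{1/2}\psi$. Equation (\ref{RW}) becomes
\beq\label{q}
\psi_{\xi\xi}=q\,\psi,\qquad
q=\frac14+\frac{l(l+1)-8M/r}{f}-\frac{\omega^2r^2+M^2/r^2}{f^2}\,.
\eeq

We use the Liouville--Green error bound (Ref.~\cite{Olver}, Chap.~6,
Theorem~11.1) in the following form. Suppose that along a path, for one branch of
the root, $\re\int\!\sqrt q\,d\xi$ is nondecreasing and
$\int|q^{-1/4}(q^{-1/4})_{\xi\xi}\,d\xi|=O(1/l)$. We call such a path admissible.
If $\psi_\xi/\psi=\sqrt q\,[1+O(1/l)]$ at its start, then the same holds along
the whole path, and
\beq\label{LG}
\psi={\rm const}\times q^{-1/4}\exp\Big(\int\!\sqrt q\,d\xi\Big)[1+O(1/l)] .
\eeq
This also applies to a path that starts at infinity, for the solution that is
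recessive there.

{\it From infinity.} The solution $U$ is recessive on the ray $\omega r=iz$,
$z>0$. On this ray $q=(\Lambda^2+z^2)[1+O(M/r)]$, with corresponding bounds on
derivatives. The ray is thus admissible from infinity down to
$|r|=1/(C_0|v|)$, where $C_0$ is a large fixed constant.

{\it From the horizon.} Put $r=M(1+\cosh w)$, so that $d\xi/\sqrt f=dw$. On
compact paths in $w$ that avoid $r=0$ and $r=2M$, we have $q=\Lambda^2/f+O(l)$,
because $\epsilon^2=O(l)$. Hence $\sqrt q\,d\xi=\pm[\Lambda+O(1)]\,dw$.

The polygon $w=1\to i\to-1$ is therefore admissible. It carries a solution
$Y=\exp[-\Lambda w+O(1)]$, which can be chosen analytic in $v$. In the $r$ plane
this polygon is one positive turn around the horizon. At the point $w=1$, then,
$\cM_HY$ has size $e^{\Lambda+O(1)}$ and the logarithmic derivative of an outward
growing solution, while $Y$ has size $e^{-\Lambda+O(1)}$.

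The eigenvalues of $\cM_H$ are $e^{\pm2\pi\epsilon}$, so
$I\propto(\cM_H-e^{-2\pi\epsilon})Y$. This formula also provides the analytic
continuation of $I$ to the values $2i\epsilon\in\mathbb Z$. The second term is
smaller than the first by a factor $\exp[-2\Lambda+O(\sqrt l)]$. Thus $I$
satisfies the starting condition at $w=1$. The real $w$ axis is admissible from
there out to $|r|=C_0|v|^2$.

{\it The intermediate annulus.} For $C_0|v|^2\le|r|\le1/(C_0|v|)$,
\[
q/\Lambda^2-1=O(|v^2/r|+|vr|^2),
\]
and the same bound holds for the $\xi$ derivatives. Consider straight segments in
the $\xi$ plane from the two endpoints reached above to any point
$\xi\in[0,2\pi i]$. Their slopes tend to zero as $l\to\infty$, so they are
admissible. Along them $\int(\sqrt q-\Lambda)\,d\xi=O(l)$, with the root close to
$\Lambda$.

This proves Eq.~(\ref{e1}). With $I(1)=U(1)=1$, Eq.~(\ref{LG}) also gives
\beq\label{sizes}
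|U(i/v)|=|v|^{l}e^{O(l)},\qquad |I(3M)|=|v|^{2l+2}e^{O(l)},
\eeq
and the same estimates for $rU'$ and $rI'$.

{\it Wronskians.} On the circles $|r|=1/|v|$ and $|r|=3|M|$ we have $q=O(l^2)$.
By Gronwall's inequality, continuation through a bounded angle along either
circle changes the Cauchy data by at most a factor $e^{O(l)}$. Evaluate
$W[\cM U,U]$ and $W[U,\bar U]$ on the first circle, and $W[\cM I,I]$ and
$W[I,\bar I]$ on the second. Equation (\ref{sizes}) then gives Eq.~(\ref{e2}) and
the upper bounds in Eq.~(\ref{e4}).

{\it The exponent.} Comparing Eq.~(\ref{LG}) at $\xi=0$ and $\xi=2\pi i$ gives
\[
\mu=\frac1{2\pi i}\int_0^{2\pi i}\!\sqrt q\,d\xi-\Lambda+O(1/l).
\]
The function $\sqrt q/\Lambda$ is analytic in the small quantities $M/r$,
$\omega^2r^2/\Lambda^2$ and $\Lambda^{-2}$. Its average over the circle is
therefore a series in $M^2\omega^2/\Lambda^2=O(1/l)$. To leading order in
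$\Lambda^{-2}$,
\[
\frac{\sqrt q}{\Lambda}=f^{-1/2}-\frac{\omega^2r^2}{2\Lambda^2}f^{-3/2}+\dots
\]
The coefficient of $(M/r)^2$ in $f^{-3/2}$ is $15/2$. Hence
$\mu=-15M^2\omega^2/(4\Lambda)+O(1/l)$, which is Eq.~(\ref{e3}).

{\it The flux.} For real $v>0$, evaluating $W[U,\bar U]$ at infinity gives
$(1-2u)\im U'(1)=\omega|U_\infty|^2>0$. Now let $m=l$. The point $r=i/v$
corresponds to $z=l$ on the ray, and $\re\sqrt q=z+O(l^2/z)$ for $z\ge l$.
Therefore $\re\int_l^z\sqrt q\,dz/z=z+O(l)$. As $z\to\infty$ we have
$|U|\sim|U_\infty|e^{-z-\pi\epsilon/2}$. Equations (\ref{LG}) and (\ref{sizes})
then yield $|U_\infty|=v^le^{O(l)}$. This is the lower bound in Eq.~(\ref{e4}).

\end{document}
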